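\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp density bounds for permutations avoiding monotone\\ arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $X\in\{\N,\Z\}$ and $1/2\leq\alpha\leq2/3$, we construct a subset of $X$
with upper density $\alpha$ and lower density $1-\alpha$ that can be listed
without a monotone three-term arithmetic progression. We prove that both ends
of this family are optimal. In particular, the greatest possible lower
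densities are
\[
 \beta_{\N}(3)=\beta_{\Z}(3)=\frac12,
\]
which disproves the conjecture $\beta_{\N}(3)=1/4$ of LeSaulnier and Vijay.
We also construct a set of integers of density one that can be listed without
a monotone four-term progression.
\end{abstract}

\section{Introduction}

Let $\N=\{1,2,\ldots\}$. By an \emph{$\omega$-permutation} of an infinite set
$S\subseteq\Z$ we mean a one-sided infinite list that contains each member of
$S$ once. A \emph{monotone $\ell$-term progression} in the list is a
subsequence $x,x+d,\ldots,x+(\ell-1)d$ with $d\neq0$. The set $S$ is
\emph{$\ell$-permutable} if some $\omega$-permutation of $S$ has no such
subsequence.

For $X\in\{\N,\Z\}$ and $S\subseteq X$, write
\[
 \overline d_X(S)=\limsup_{n\to\infty}\frac{|S\cap[-n,n]|}{|X\cap[-n,n]|},
 \qquad
 \underline d_X(S)=\liminf_{n\to\infty}\frac{|S\cap[-n,n]|}{|X\cap[-n,n]|}.
\]
The suprema of these two quantities over the $\ell$-permutable subsets of $X$
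are denoted by $\alpha_X(\ell)$ and $\beta_X(\ell)$, respectively.

Davis, Entringer, Graham, and Simmons \cite{DavisEtAl} showed that $\N$ is not
three-permutable and raised the problem of finding the length-three
parameters. LeSaulnier and Vijay \cite{LeSaulnierVijay} found a
three-permutable subset of $\N$ with upper density $1/2$ and lower density
$1/4$, and conjectured that neither value can be increased. For the integers,
Geneson \cite[Proposition~4]{Geneson19} obtained $\beta_{\Z}(3)\geq1/6$, and
Adenwalla \cite[Theorem~8]{Adenwalla} obtained $\beta_{\Z}(3)\geq3/10$.
Geneson \cite[Theorem~1.1]{Geneson26} then refuted the upper-density conjecture
by showing that $\alpha_{\N}(3)$ and $\alpha_{\Z}(3)$ are at least $2/3$. His
sets have lower density less than $1/4$. Kasel \cite{Kasel} proved that
$\N\cap\bigcup_{j\geq0}(2\cdot4^j,4^{j+1}]$, whose upper and lower densities are
$2/3$ and $1/3$, is not three-permutable.

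For length four, Adenwalla \cite[Theorem~6]{Adenwalla} showed that
$\beta_{\N}(4)=1$, and Ho \cite{Ho} showed that $\N$ itself is four-permutable.
Geneson \cite[Theorem~1.2]{Geneson26} constructed four-permutable subsets of
$\Z$ with lower densities tending to one, but none of density one. Thompson
\cite{Thompson} listed all of $\Z$ while avoiding the four-term progressions
that start in a given finite set. The table compares the earlier density
bounds with ours.
\[
\begin{array}{c|c|c}
\text{parameter}&\text{earlier}&\text{this paper}\\ \hline
\beta_{\N}(3)&\geq1/4&=1/2,\text{ attained}\\
\beta_{\Z}(3)&\geq3/10&=1/2,\text{ attained}\\
\alpha_{\N}(3),\ \alpha_{\Z}(3)&\geq2/3&=2/3,\text{ attained with optimal lower density }1/3\\
\beta_{\Z}(4)&=1&\text{attained}
\end{array}
\]

\begin{theorem}\label{thm:construction}
Let $X\in\{\N,\Z\}$ and $1/2\leq\alpha\leq2/3$. There is a three-permutable set
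$S\subseteq X$ with
\[
 \overline d_X(S)=\alpha,\qquad \underline d_X(S)=1-\alpha.
\]
\end{theorem}

The case $\alpha=2/3$ strengthens Geneson's theorem, and the case $\alpha=1/2$
gives a set of natural density $1/2$. The next theorem shows that both cases
are best possible.

\begin{theorem}\label{thm:upper}
If $S\subseteq\N$ is three-permutable, then as $n\to\infty$,
\begin{align}
 \sum_{x\in S,\ x\leq n}\frac1x&\leq\Bigl(\frac12+o(1)\Bigr)\log n,\label{eq:main-log}\\
 2|S\cap[1,n]|+|S\cap[1,n/2]|&\leq\Bigl(\frac32+o(1)\Bigr)n.\label{eq:main-two}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:values}
For $X\in\{\N,\Z\}$, we have $\beta_X(3)=1/2$ and $\alpha_X(3)=2/3$. Every
three-permutable $S\subseteq X$ satisfies
$4\overline d_X(S)+\underline d_X(S)\leq3$. Thus $1/3$ is the greatest lower
density of a three-permutable set of upper density $2/3$.
\end{corollary}

A variant of the construction applies to length four.

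\begin{theorem}\label{thm:four}
There is a four-permutable set $T\subseteq\Z$ that omits only $O(n/\log n)$
integers in $[-n,n]$.
\end{theorem}

We do not decide whether $\overline d_X(S)+\underline d_X(S)\leq1$ for every
three-permutable $S$, which would make the intermediate cases of
Theorem~\ref{thm:construction} optimal too. Nor do we decide whether $\Z$ itself
is four-permutable.

\section{Binary orders}

For distinct integers $x$ and $y$, write $x\prec y$ if $x$ has the digit $0$ at
the least significant place where their $2$-adic expansions differ. This total
order is due to Ardal, Brown, and Jungi\'c \cite{ArdalBrownJungic}. If $m$ is a
power of two, the residue classes modulo $m$ are intervals of $\prec$. Let
$\rho_m(x)\in\{0,\ldots,m-1\}$ be the position of the class of $x$, so that
\begin{equation}\label{eq:rank}
 x\prec y\quad\Longrightarrow\quad\rho_m(x)\leq\rho_m(y).
\end{equation}
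The terms of a nonconstant progression agree below some binary place and
alternate at that place. Hence, for $d\neq0$,
\begin{equation}\label{eq:zigzag}
 x\prec x+d\iff x+2d\prec x+d\iff x+2d\prec x+3d.
\end{equation}

For the upper bounds we need to know that every order without monotone
three-term progressions separates the parities. This is essentially
\cite[Lemma~2.5]{HiroseSaito}; see Sharma \cite{Sharma} for related results on
finite intervals. We include a proof.

\begin{lemma}\label{lem:parity}
For each $n$ there is $n'\geq n$ with the following property. If an order on
$[-n',n']\cap\Z$ has no monotone three-term progression, then within $[0,n]$ all
integers of one parity precede all integers of the other.
\end{lemma}

\begin{proof}
By compactness, it suffices to show that such an order $\triangleleft$ on all of
$\Z$ separates the parities. The comparisons between consecutive terms of any
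progression alternate. After reversing the order if necessary, each even
integer therefore precedes both of its neighbors.

Suppose that some odd integer precedes some even integer, and let their
distance $k\geq3$ be minimal. After an even translation and a reflection, we
have $k\triangleleft0$, and hence $k\triangleleft2k$. Minimality gives
$2\triangleleft k$ and $2k-2\triangleleft k$. Thus $2\triangleleft0$ and
$2k-2\triangleleft2k$. Since $k$ is odd, this contradicts alternation along
$2\Z$.
\end{proof}

\section{Three-term constructions}

We first build a set $\Lambda$ that avoids progressions with one very small
term. We then delete a set of density zero and order what remains so that no
other progression can be monotone. The second step adapts the staggered,
truncated residue blocks that Adenwalla \cite{Adenwalla} and Geneson
\cite[Section~5]{Geneson26} used for length four. Here the modulus grows from
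stage to stage, as the depth of recursion does in Ho's construction \cite{Ho}.

Choose $\sigma\in[0,1]$ with $\alpha=\frac12+\frac13(1-2^{-\sigma})$. Put
$W=[0,\sigma]+\Z$, and let $\kappa(v)$ be the distance from $v$ to $W$. Let
$\vartheta$ be the continuous function on $[16,\infty)$ that, for each
$r\geq1$, equals $1/2$ on $[16^r,3\cdot16^r]$, equals $0$ on
$[4\cdot16^r,8\cdot16^r]$, and is linear on the intervals between these. Its
slope at $v$ is $O(1/v)$. Define
\[
 \varphi_+(v)=\frac v2+\sqrt v\,\kappa(v),\qquad
 \varphi_-(v)=\varphi_+(v)+\vartheta(v).
\]
Fix a large constant $v_0$. Let $\Lambda$ consist of the integers $x$ for which
$v=\log_2|x|$ is at least $v_0$ and the fractional part of
$\varphi_{\sgn x}(v)$ lies in $[v^{-1/3},\frac12-v^{-1/3}]$. Say that $a$ is
\emph{negligible} for $x$ if $|a|\leq|x|/\log_2|x|$.

\begin{lemma}\label{lem:pattern}
Let $x\in\Lambda$, and let $a$ be negligible for $x$. Then $2x-a\notin\Lambda$.
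If $\vartheta(\log_2|x|)=1/2$, then also $2a-x\notin\Lambda$.
\end{lemma}

\begin{proof}
Put $v=\log_2|x|$. Since $\kappa$ has period one,
$\varphi_\pm(v+1)=\varphi_\pm(v)+\frac12+O(v^{-1/2})$. Near $v$, both phases have
Lipschitz constant $O(\sqrt v)$. The integer $2x-a$ has the sign of $x$, and
$\log_2|2x-a|=v+1+O(1/v)$. The integer $2a-x$ has the opposite sign, and
$\log_2|2a-x|=v+O(1/v)$. In both cases of the lemma, the phase therefore changes
by $\frac12+O(v^{-1/2})$ modulo one. For large $v_0$, the new fractional part
lies in $(\frac12,1)$.
\end{proof}

For $r\geq1$, put
\[
 m_r=2^r,\qquad Q_r=2^{8^r},\qquad N_r(x)=Q_r^{\,2m_r-\rho_{m_r}(x)},
\]
so that $2^{16^r}<N_r(x)\leq2^{2\cdot16^r}$. Obtain $S$ from $\Lambda$ by
deleting every $x$ such that
\begin{equation}\label{eq:deleted}
 N_r(x)\leq|x|<Q_rN_r(x)
\end{equation}
for some $r$. The \emph{stage} $s(x)$ of $x\in S$ is the least $r$ with
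$|x|<N_r(x)$. Each stage is finite. List the stages in increasing order, and
order each stage by $\prec$.

\begin{lemma}\label{lem:avoidance}
This list has no monotone three-term progression.
\end{lemma}

\begin{proof}
We first claim that if $x$ is listed before $y$ and $y\prec x$, then
$s(x)<s(y)$ and $x$ is negligible for $y$. The first assertion is immediate.
Put $r=s(x)$ and $v=\log_2|y|$. Since $y$ was not deleted, \eqref{eq:rank} gives
\[
 |x|<N_r(x)\leq N_r(y)\leq|y|/Q_r.
\]
This proves the claim if $v\leq Q_r$. Otherwise $v>4\cdot16^r$, and
$|x|<2^{v/2}\leq|y|/v$.

Suppose that a progression $x,y,z$ is listed in this order. If $y\prec x$, then
$x$ is negligible for $y$, and Lemma~\ref{lem:pattern} excludes $z=2y-x$.
Otherwise $z\prec y$ by \eqref{eq:zigzag}. Then $y$ is negligible for $z$, and
$s(x)\leq r<s(z)$ for $r=s(y)$. Hence
\[
 2^{16^r}<|z|\leq|x|+2|y|<3\cdot2^{2\cdot16^r}.
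\]
So $\vartheta(\log_2|z|)=1/2$, and Lemma~\ref{lem:pattern} excludes $x=2y-z$.
\end{proof}

It remains to find the densities. The magnitude intervals in \eqref{eq:deleted}
are pairwise disjoint, and each loses a single residue class modulo $m_r$. Only
$O(\log n)$ of them meet $[\sqrt n,n]$, and the least of their moduli tends to
infinity with $n$. Thus $\Lambda\setminus S$ has density zero.

For $\theta\in\R$ and real $x>0$, put $f_\theta(x)=0$ if $\log_2x\notin W$.
Otherwise put $f_\theta(x)=1/2$ if the fractional part of
$\frac12\log_2x+\theta$ is less than $1/2$, and $f_\theta(x)=-1/2$ if it is not.
We claim that
\begin{equation}\label{eq:pattern-count}
 |\Lambda\cap[1,n]|=\frac n2+\int_0^nf_0+o(n),\qquad
 |\Lambda\cap[-n,-1]|=\frac n2+\int_0^nf_{\vartheta(\log_2n)}+o(n).
\end{equation}
It suffices to count magnitudes in $[\varepsilon n,n]$ for fixed
$\varepsilon>0$. There the condition defining $\Lambda$ describes
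$O(\sqrt{\log n})$ real intervals, so we may use length in place of
cardinality. Outside $W$, on each of the boundedly many linear pieces of
$\kappa$, the phases have derivative $\pm\sqrt{\log_2n}+O(1)$. They are therefore
asymptotically equidistributed modulo one, and $\Lambda$ takes half of the
length. Inside $W$, the two phases are $v/2$ and
$v/2+\vartheta(\log_2n)+o(1)$. This proves \eqref{eq:pattern-count}.

Since $f_\theta(x/2)=-f_\theta(x)$, we have
$\int_0^nf_\theta=\frac23\int_{n/2}^nf_\theta$. The points $x\in[n/2,n]$ with
$\log_2x\in W$ have total length at most $(1-2^{-\sigma})n$. Hence
\[
 \left|\int_0^nf_\theta\right|\leq\Bigl(\alpha-\frac12\Bigr)n.
\]
For $\theta=0$ and $n=2^{j+\sigma}$, the integral equals
$(-1)^j(\alpha-\frac12)n$. There are infinitely many $j$ of each parity with
$\vartheta(j+\sigma)=0$. So $S\cap\N$ and $S$ have the required densities in
$\N$ and $\Z$, respectively. This proves Theorem~\ref{thm:construction}.

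\section{Chains of compact sets}

We will reduce Theorem~\ref{thm:upper} to an extremal problem on the real line,
which we solve in this section. For a measurable set of reals, $|\cdot|$ denotes
Lebesgue measure.

A \emph{chain} is a sequence $K_0,\ldots,K_n$ of nonempty compact subsets of
$(0,\infty)$ such that, for $0\leq j<n$,
\[
 \max K_j<\min K_{j+1},\qquad
 \tfrac12(K_j+K_{j+1})\cap(K_j\cup K_{j+1})=\varnothing.
\]
Write $p_j=\min K_j$, $q_j=\max K_j$, and $\mu_j=(q_j+p_{j+1})/2$. For $0<j<n$,
put
\[
 I_j=[\mu_{j-1},\mu_j],\qquad
 V_j=\tfrac12(q_{j-1}+K_j)\cup\tfrac12(K_j+p_{j+1}).
\]
The two parts of $V_j$ lie on opposite sides of $(q_{j-1}+p_{j+1})/2$. Thus $K_j$
and $V_j$ are disjoint subsets of $I_j$ of equal measure, and
\begin{equation}\label{eq:chain-half}
 |K_j|\leq\tfrac12(\mu_j-\mu_{j-1}).
\end{equation}
This is the usual argument for the one-dimensional Brunn--Minkowski inequality.
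To obtain a version for the measure $dx/x$, we need a weight.

\begin{lemma}\label{lem:weight}
Let $0<c<c'$. There is a decreasing convex function $\psi$ on $[c,c']$ such that
\begin{equation}\label{eq:weight}
 \psi(x)+\frac12\psi\Bigl(\frac{c+x}2\Bigr)+\frac12\psi\Bigl(\frac{x+c'}2\Bigr)=\frac1x.
\end{equation}
It satisfies $\psi(x)\geq1/(4x)$ everywhere, and $\psi(x)\geq3/(8x)$ for
$x\geq(c+c')/2$.
\end{lemma}

\begin{proof}
Rescale so that $c'=c+1$, and use the variable $y=x-c\in[0,1]$. Put
$Lf(y)=\frac12f(\frac y2)+\frac12f(\frac{1+y}2)$. We must solve
$\psi+L\psi=1/(y+c)$. Let
\[
 E=\bigcup_{k\geq0}[4^kc,2\cdot4^kc],\qquad \chi(y)=\int_E\frac{ds}{(y+s)^2}.
\]
The sets $E$ and $2E$ tile $[c,\infty)$, so
\begin{equation}\label{eq:chi}
 \chi(y)+\tfrac12\chi(y/2)=1/(y+c).
\end{equation}

We first bound $\chi$ from below. For $z>0$, put
\[
 b(z)=\frac z{(1+z)(1+2z)},\qquad R(z)=\frac{6+4z}{6+8z+3z^2}\geq\frac1{1+3z/4}.
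\]
Then $y\chi(y)=\sum_{k\geq0}b(4^kc/y)$ for $y>0$, and expansion gives
\[
 \frac{R(z)-R(4z)}{2b(z)}
 =1+\frac{3z-13z^2+6z^3}{36+240z+562z^2+480z^3+144z^4}\leq\frac{251}{250}.
\]
The inequality holds because the quartic denominator exceeds $250$ times its
numerator by $(6-43z)^2+z^2(43-12z)^2+6z+114z^2+12z^3$. Telescoping now yields
\begin{equation}\label{eq:chi-lower}
 \chi(y)\geq\frac{0.498}{y+3c/4}.
\end{equation}

Next, put $v(y)=\frac12\chi(\frac{1+y}2)$ and $\bar v=\int_0^1v$, and define
\[
 \eta=\frac{\bar v}2+\sum_{k\geq0}(-1)^kL^k(v-\bar v),\qquad \psi=\chi-\eta.
\]
The operator $L$ preserves integrals, and $(Lf)^{(i)}=2^{-i}L(f^{(i)})$. So the
series converges in $C^2[0,1]$, and $\eta+L\eta=v$. By \eqref{eq:chi}, $\psi$
solves the required equation.

For $i=1,2$, let $\chi_i=(-1)^i\chi^{(i)}$ and $v_i=(-1)^iv^{(i)}$. Since
$\chi_i(y)=(i+1)!\int_E(y+s)^{-i-2}\,ds$, these functions are positive and
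decreasing, and $v_i\leq\chi_i/4$. The inequality
$\frac12+\frac y4\geq\frac34\cdot\frac{1+y}2$ also gives
$v_i(y/2)\leq(4/3)^{i+2}v_i(y)$. Therefore
\[
 2^{-i}Lv_i\leq2^{-i-1}\bigl((4/3)^{i+2}+1\bigr)v_i\leq\tfrac{11}{13}v_i.
\]
As $L$ preserves positivity, the terms of the alternating series
$(-1)^i\eta^{(i)}=\sum_k(-1)^k(2^{-i}L)^kv_i$ decrease in size. Hence
\[
 \tfrac2{13}v_i\leq(-1)^i\eta^{(i)}\leq v_i\leq\tfrac14\chi_i.
\]
It follows that $\psi$ is decreasing and convex, and that
$4\psi-3\chi=\chi-4\eta$ is decreasing. The equation for $\eta$ at $y=1$ gives
$\chi(1)-4\eta(1)=\eta(1/2)-\eta(1)$. Consequently,
\[
 4\psi(y)\geq3\chi(y)+\Delta,\qquad
 \Delta=\tfrac2{13}\bigl(v(1/2)-v(1)\bigr)=\tfrac1{13}\bigl(\chi(3/4)-\chi(1)\bigr)>0.
\]

With \eqref{eq:chi-lower}, this proves $\psi\geq1/(4x)$. If $c\geq1/60$, then
\eqref{eq:chi-lower} gives $\chi\geq1/(2x)$, and so $\psi\geq3/(8x)$. If $c<1/60$,
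then \eqref{eq:chi} and \eqref{eq:chi-lower} give
\[
 (1+c)\chi(3/4)\geq0.664,\qquad
 (1+c)\chi(1)\leq1-0.498\,\frac{1+c}{1+3c/2}\leq0.507.
\]
For $y\geq1/2$ we obtain $\Delta\geq0.012/(1+c)\geq0.006/x$. Thus
$4\psi\geq(1.494+0.006)/x=3/(2x)$.
\end{proof}

\begin{lemma}\label{lem:chain-log}
Every chain with $n\geq1$ satisfies
\[
 \sum_{j=1}^n\int_{K_j}\frac{dx}x\leq\frac12\log\frac{6q_n}{p_1}.
\]
\end{lemma}

\begin{proof}
Extend the chain by $K_{n+1}=\{3q_n\}$. For $1\leq j\leq n$, let $\psi_j$ be the
weight of Lemma~\ref{lem:weight} on $[q_{j-1},p_{j+1}]$, and put
$U_j=I_j\setminus(K_j\cup V_j)$. Put $U_{n+1}=[\mu_n,3q_n]$ and
$U=\bigcup_{j=1}^{n+1}U_j$. Define $\Psi$ almost everywhere by $\Psi=\psi_j$ on
$I_j$ and $\Psi(x)=1/(2x)$ on $U_{n+1}$. Integrating \eqref{eq:weight} over $K_j$
gives
\begin{equation}\label{eq:chain-identity}
 \int_{K_j}\frac{dx}x=\int_{I_j}\Psi-\int_{U_j}\Psi.
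\end{equation}

Fix $1\leq j\leq n$, and omit the subscript $j$. Write $c=q_{j-1}$ and
$c'=p_{j+1}$. Let $h=p-c$ and $g=c'-q$ be the lengths of the gaps beside $K$. We
prove that
\begin{equation}\label{eq:chain-excess}
 \int_I\psi-\frac12\int_I\frac{dx}x\ \leq\ \frac{\max\{g-h,0\}}{16\mu}
 \ \leq\ \int_{U\cap[p,c']}\Psi.
\end{equation}
This suffices. The intervals $[p_j,p_{j+1}]$ do not overlap, so summing
\eqref{eq:chain-identity} and \eqref{eq:chain-excess} bounds the sum in the lemma
by
\[
 \frac12\log\frac{\mu_n}{\mu_0}+\int_{U_{n+1}}\Psi
 =\frac12\log\frac{3q_n}{\mu_0}\leq\frac12\log\frac{6q_n}{p_1}.
\]

For the first inequality in \eqref{eq:chain-excess}, let $J\subseteq[c,c']$ be an
interval whose center is at least $(c+c')/2$. The set
$J'=\frac12(c+J)\cup\frac12(J+c')$ has the same measure as $J$, and its barycenter
is no larger. Let $\lambda$ be the affine function agreeing with $\psi$ at the
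ends of $J$. It is decreasing, so $\int_J\lambda\leq\int_{J'}\lambda$. By
convexity, $\psi-\lambda$ is nonpositive on $J$ and nonnegative elsewhere, so
$\int_J(\psi-\lambda)\leq\int_{J'}(\psi-\lambda)$. Hence
\[
 2\int_J\psi\leq\int_J\psi+\int_{J'}\psi=\int_J\frac{dx}x.
\]
If $g\leq h$, take $J=I=[c+h/2,c'-g/2]$, and \eqref{eq:chain-excess} follows.
Assume from now on that $g>h$, and take $J=[c+h/2,c'-h/2]$. The interval
$J\setminus I$ has length $(g-h)/2$, and on it
$1/(2x)-\psi(x)\leq1/(8\mu)$. This proves the first inequality.

For the second, put
\[
 A=|[q-g,q]\setminus K|,\qquad Y=[q-2g,q-g]\cap[p,q],\qquad B=|Y\setminus K|.
\]
We ignore interval endpoints. The map $z\mapsto(z+c')/2$ sends
$[q-g,q]\setminus K$ into $U_j\cap[q,\mu]$, where
$\psi\geq\psi(\mu)\geq3/(8\mu)$. This contributes $3A/(16\mu)$ to the right side of
\eqref{eq:chain-excess}.

If $Y$ is nonempty, slide it to the left until its left endpoint $u$ first
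belongs to $K$. The resulting interval $Y'\subseteq[p,q-g]$ has
$|Y'\setminus K|\geq B$. For $z\in Y'\setminus K$, put
$z'=c'+z-u\in[c',c'+g]$. If $z'\in K_{j+1}$, then $(z+c')/2=(u+z')/2$ is not in
$K$, and hence lies in $U_j\cap[p,q]$. If $z'\notin K_{j+1}$, then $(q+z')/2$ lies
in $U_{j+1}\cap[\mu,c']$. So $U\cap[p,c']$ has measure at least $B/2$ outside
$[q,\mu]$. Since $\Psi\geq1/(4c')\geq1/(8\mu)$ there, this contributes a further
$B/(16\mu)$.

It remains to show that $3A+B\geq g-h$. The interval $J_1=\frac12(Y+c')$ lies in
$[q-g,q]$, and the chain condition gives $|J_1\setminus K|\geq(|Y|-B)/2$. Put
$d=q-p$. If $d\geq2g$, then $|Y|=g$, and so $2A+B\geq g$. Otherwise
$|Y|\geq d-g$. In that case let $J_2=[q-g,(c+q)/2]$, which may be empty and is
disjoint from $J_1$. The map $z\mapsto2z-c$ sends $J_2\cap K$ into
$[q-g,q]\setminus K$, so $|J_2\cap K|\leq A/2$. Therefore
\[
 A\geq|J_1\setminus K|+|J_2\setminus K|
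 \geq\frac{d-g-B}2+g-\frac{d+h}2-\frac A2,
\]
which is the required inequality.
\end{proof}

\section{Balanced functions}

Let $t$ be a real function on a subset $\Omega$ of an abelian group. Call $t$
\emph{balanced at $(x,h)$} if
\[
 \sgn\bigl(t(x)-t(x+h)\bigr)=\sgn\bigl(t(x+2h)-t(x+h)\bigr),
\]
where $\sgn0=0$, or if one of the three points is outside $\Omega$. We show
that balanced functions on the line produce chains, and that three-permutable
sets produce balanced functions on compact groups.

\begin{lemma}\label{lem:line}
Let $\Omega\subseteq(0,1)$ have positive measure, and let $t:\Omega\to\R$ be
measurable and balanced at almost every $(x,h)$. For each $\varepsilon>0$, some
chain contained in $\Omega$ covers all but measure $\varepsilon$ of $\Omega$. It
can be chosen so that $t$ is constant on each member, with different values on
consecutive members.
\end{lemma}

\begin{proof}
We first show that the level sets of positive measure cover almost all of
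$\Omega$. Otherwise $t$ has null level sets on some $\Omega'\subseteq\Omega$ of
positive measure. Fix a large $n$, and take $n'$ from Lemma~\ref{lem:parity}.
After an affine change of variable at a density point, $\Omega'$ covers all but
measure $\theta$ of $[-n'-1,n'+1]$, where $\theta$ is as small as we wish in terms
of $n$. Choose $\tau$ so that $A=\{x\in\Omega'\cap[0,1]:t(x)<\tau\}$ has measure
$1/2$, and put $B=[0,1]\setminus A$.

Give the pairs $(x,s)$ with $1/n\leq s\leq1$ and $0\leq x<s$ the measure
$dx\,ds/s$, whose total mass is less than one. Define
\[
 a=\sum_j1_A(x+js),\qquad b=\sum_j1_B(x+js),\qquad D=\sum_j(-1)^j1_A(x+js).
\]
Outside a set of pairs of measure $O_n(\theta)$, the points $x+js$ with
$|j|\leq n'$ lie in $\Omega'$, and $t$ orders them strictly, with no monotone
three-term progression. For these pairs, Lemma~\ref{lem:parity} shows that one of
$A$ and $B$ contains terms of at most one parity. Hence
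$|D|\geq\min\{a,b\}-1$, and
\begin{equation}\label{eq:ab}
 ab\leq2(|D|+1)/s.
\end{equation}
Expanding the square gives
\[
 \int D^2=\frac12\log n+2\sum_{k\geq1}(-1)^k\int_{k/n}^\infty|A\cap(A-h)|\,\frac{dh}h
 \leq\frac12\log n,
\]
since the integrals decrease with $k$. By \eqref{eq:ab} and the Cauchy--Schwarz
inequality, $\int ab=O(\sqrt{n\log n})+O_n(\theta)$. On the other hand,
$r(h)=|A\cap(B-h)|+|B\cap(A-h)|$ is at most one and has integral $1/4$ over
$[0,1]$. So
\[
 \int ab=\int_{1/n}^1\lfloor nh\rfloor r(h)\,\frac{dh}h\geq\frac n4-1-\log n.
\]
This is a contradiction for large $n$ and small $\theta$.

Now choose finitely many level sets, and in each a compact subset consisting of
density points of that level set, so that together they cover all but measure
$\varepsilon$ of $\Omega$. Take points in two different compact sets. Their
midpoint belongs to neither set, since otherwise $t$ would be unbalanced on a
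set of nearby progressions of positive measure. The compact sets are at positive
distance from one another. Their union, read from left to right, therefore
splits into finitely many maximal runs on which $t$ is constant. These runs form
the required chain.
\end{proof}

Compact groups carry their Haar probability measures.

\begin{lemma}\label{lem:swap}
Let $E$ have positive measure in a compact abelian group, and let $T:E\to\R$ be
measurable with null level sets. The pairs $(x,k)$ such that
$x-k,x,x+k,x+2k\in E$ and $T(x)<T(x+k)$ form a set of positive measure.
\end{lemma}

\begin{proof}
The measure of the set of $x$ with all four points in $E$ is continuous in $k$
and positive at $k=0$. So such pairs have positive measure, and
$T(x)\neq T(x+k)$ for almost all of them. The measure-preserving map
$(x,k)\mapsto(x+k,-k)$ reverses the four points and exchanges the two strict
inequalities.
\end{proof}

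We now pass to a Fourier limit, in the spirit of Szegedy \cite{Szegedy}. Fix
$S\subseteq\N$, an $\omega$-permutation of $S$ without monotone three-term
progressions, and a sequence $n_i\to\infty$. Choose integers $P_i$ with
$P_i/n_i\to2$ such that each fixed positive integer divides $P_i+1$ for all large
$i$. Limits in $i$ are taken along a fixed nonprincipal ultrafilter.

The ultraproduct of the groups $\Z/P_i\Z$ is a vector space over $\Q$. Write
$e(z)=\exp(2\pi\sqrt{-1}\,z)$. For an element $r=(r_i)$ of the ultraproduct and a
uniformly bounded sequence $f=(f^{(i)})$ of functions on these groups, put
\[
 \widehat f(r)=\lim_i\frac1{P_i}\sum_xf^{(i)}(x)e(-r_ix/P_i).
\]
By Bessel's inequality, $\widehat f$ is square-summable and has countable support.
For $\tau\in\Q$, let $f_\tau^{(i)}$ be the indicator of those members of
$S\cap[1,P_i/2]$ that are listed after fewer than $\tau P_i$ members of this set.

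Let $\Gamma$ be a countable subspace containing $1$ and the supports of all the
$\widehat{f_\tau}$, and let $G$ be its compact dual group. For any $f$ as above,
let $f^*\in L^2(G)$ have Fourier coefficients $\widehat f(r)$, $r\in\Gamma$. The map
$f\mapsto f^*$ is linear and fixes constants. It also preserves nonnegativity, as
one sees by integrating against $|p|^2$ for trigonometric polynomials $p$. Put
\[
 F_\tau=f_\tau^*,\qquad F=F_1,\qquad \Omega=\{x\in G:F(x)>0\}.
\]
For rational $\sigma<\tau$, we have $0\leq F_\sigma\leq F_\tau\leq F\leq1$ and
$\int(F_\tau-F_\sigma)\leq\tau-\sigma$. Also $F_0=0$. For $a\in\Z$, let
$\pi(a)\in G$ be the character $r\mapsto\lim_ie(r_ia/P_i)$.

\begin{lemma}\label{lem:limit}
There is a measurable $t:\Omega\to[0,1]$ with null level sets and the following
properties.
\begin{enumerate}
\item For every $h\in G$, the function $t$ is balanced at $(x,h)$ for almost
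every $x$.
\item For every $a\in S$, we have $F(x)+F(2x-\pi(a))\leq1$ for almost every $x$
such that both points lie in $\Omega$ and $t(x)<t(2x-\pi(a))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix rational $\sigma<\tau$, and put $f=f_\sigma$, $f'=f_\tau-f_\sigma$, and
$f''=f_1-f_\tau$. A three-term progression modulo $P_i$ inside $[1,P_i/2]$ is a
progression of integers. So none has its three terms in the supports of $f$,
$f'$, and $f''$, respectively. Expanding this count in Fourier series and taking
the limit gives
\[
 \sum_r\widehat f(r)\widehat{f'}(-2r)\widehat{f''}(r)=0.
\]
The limit may be taken termwise. Indeed, for each large $i$, at most
$\varepsilon^{-2}$ coefficients of $f^{(i)}$ have modulus at least $\varepsilon$,
and the other frequencies contribute at most $\varepsilon$ by the Cauchy--Schwarz
inequality and Parseval's identity. Thus
\[
 \int_GF_\sigma(x)\,(F_\tau-F_\sigma)(x+h)\,(F-F_\tau)(x+2h)\,dx
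\]
has mean zero as a function of $h$. It is continuous and nonnegative, so it
vanishes for every $h$.

Let $\nu_x$ be the Stieltjes measure of $\tau\mapsto F_\tau(x)$, and let
$Z_x\subseteq[0,1]$ be its support. We have proved the following statement.
\begin{itemize}
\item[$(*)$] For every $h$ and almost every $x$, no strictly monotone triple lies
in $Z_x\times Z_{x+h}\times Z_{x+2h}$.
\end{itemize}
Taking $h=0$ shows that $Z_x$ has at most two points for almost every $x$. On
$\Omega$, the values $t(x)=\min Z_x$ and $t'(x)=\max Z_x$ are therefore atoms of
$\nu_x$. Since $\int\nu_x(\{s\})\,dx=0$ for each $s$, both functions have null level
sets.

Fix $h\in G$ and $T\in\{t,t'\}$. We claim that $t(x)=t(x+h)\neq T(x+2h)$ holds only
on a null set. Suppose that, for some rational $\tau$, we have
$t(x)=t(x+h)<\tau<T(x+2h)$ on a set $E$ of positive measure. By
Lemma~\ref{lem:swap}, for some $k$ a set of $x$ of positive measure satisfies
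$x,x+k,x+2k\in E$ and $t(x)<t(x+k)$. Then
\[
 t(x)<t(x+k+h)<T(x+2k+2h),
\]
contrary to $(*)$. The opposite inequality is excluded by applying
Lemma~\ref{lem:swap} to $-t$.

With $T=t$, the claim for $\pm h$ and $(*)$ prove the first property. With $T=t'$
and $h=0$, the claim gives $t=t'$ almost everywhere, and hence
$F_\tau=F\,1_{\{t<\tau\}}$.

Finally, fix $a\in S$. All but finitely many $x\in S$ exceed $a$ and are listed
after $a$. For these $x$, the integer $2x-a$ cannot be listed after $x$. So
\[
 f_\tau^{(i)}(x)+(f_1^{(i)}-f_\tau^{(i)})(2x-a)\leq1
\]
with boundedly many exceptions. Since $\Gamma$ is closed under halving, comparing
Fourier coefficients shows that $f\mapsto f^*$ sends $f(2x-a)$ to
$f^*(2x-\pi(a))$. Therefore $F_\tau(x)+(F-F_\tau)(2x-\pi(a))\leq1$ almost
everywhere. Letting $\tau$ range over $\Q$ proves the second property.
\end{proof}

\section{Three-term upper bounds}

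We continue with the same limit. Write $\Gamma=\Q\cdot1\oplus\Gamma'$, so that
$G=\Sigma\times G'$, where $\Sigma$ and $G'$ are the duals of $\Q$ and $\Gamma'$.
Doubling is a measure-preserving automorphism of $G'$. Let $\widehat\Z$ be the
group of profinite integers. The standard homomorphism
$\R\times\widehat\Z\to\Sigma$ sends $(u,\xi)$ to the character
$k/l\mapsto e(k(u+\xi)/l)$, with $\xi$ read modulo $l$. It restricts to a
measure-preserving bijection on $[0,1)\times\widehat\Z$. We write points of $G$
accordingly as $(u,\xi,g)$, and put
\[
 \delta(u,\xi)=\int_{G'}F(u,\xi,g)\,dg.
\]

For large $i$, the inverse of $l$ modulo $P_i$ is $(P_i+1)/l$. So the character of
frequency $k/l$ takes the value $e(k(x/P_i+x)/l)$ at the integer $x$. It follows
that $\pi(a)=(0,a,g_a)$ for some $g_a\in G'$. It also follows that the measures
with mass $1/P_i$ at $(x/P_i,x)$ for each $x\in S\cap[1,P_i/2]$ converge weakly on
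$\Sigma$ to $\delta(u,\xi)\,du\,d\xi$. In particular, $\delta$ vanishes almost
everywhere outside $[0,1/2]\times\overline S$, where $\overline S$ is the closure of
$S$ in $\widehat\Z$. For bounded piecewise continuous $w$,
\begin{equation}\label{eq:transfer}
 \lim_i\frac1{P_i}\sum_{x\in S,\ x\leq P_i/2}w(x/P_i)
 =\int_{\widehat\Z}\int_0^{1/2}w(u)\delta(u,\xi)\,du\,d\xi.
\end{equation}

For each $\xi$, let $u_0=u_0(\xi)$ be the largest number in $[0,1/2]$ such that $t$
is almost everywhere constant on
\[
 \{(u,g):u<u_0,\ (u,\xi,g)\in\Omega\}.
\]
If this set has positive measure, call the constant $T(\xi)$. The level sets of
$T$ are null, because those of $t$ are. Let $u_1=u_1(\xi)\in[0,u_0]$ be least such
that $\delta(\cdot,\xi)$ vanishes almost everywhere on $(u_1,u_0)$. The next two
lemmas treat the ranges below and above $u_0$.

\begin{lemma}\label{lem:initial}
For almost every $\xi$,
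\begin{equation}\label{eq:doubling}
 \delta(u,\xi)+\delta(u/2,\xi)\leq1\qquad\text{for almost every }u<u_0.
\end{equation}
If also $u_0<1/2$, then $\int_0^{u_0}\delta(u,\xi)\,du\leq(u_0+u_1)/4$.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:doubling} fails for a set of $\xi$ of positive measure. Then
there is a rational $\lambda\in(0,1)$ such that, for a set of $u$ of positive
measure,
\[
 E=\{\xi\in\overline S:2u<u_0(\xi),\ \delta(u,\xi)>\lambda,\ \delta(2u,\xi)>1-\lambda\}
\]
has positive measure. By Fubini's theorem, we can choose such a $u$ with two
further properties. For almost every $\xi\in E$, we have $t=T(\xi)$ almost
everywhere on the fibers of $\Omega$ over $(u,\xi)$ and $(2u,\xi)$. Also, the second
part of Lemma~\ref{lem:limit} holds at $(u,\xi,g)$ for all $a\in S$ and almost every
$(\xi,g)$.

Fix $a\in S$. For almost every $\xi$ such that
\begin{equation}\label{eq:bad-pair}
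 \xi\in E,\qquad 2\xi-a\in E,\qquad T(\xi)<T(2\xi-a),
\end{equation}
integration over $g$ gives $\delta(u,\xi)+\delta(2u,2\xi-a)\leq1$. This contradicts
the definition of $E$, so \eqref{eq:bad-pair} defines a null set. For each rational
$\tau$, the integral
\[
 \int1_{E\cap\{T<\tau\}}(\xi)\,1_{E\cap\{T>\tau\}}(2\xi-a)\,d\xi
\]
is continuous in $a\in\widehat\Z$. Hence \eqref{eq:bad-pair} defines a null set for
every $a\in\overline S$, and in particular for every $a\in E$. Writing $a=\xi-k$, we
contradict Lemma~\ref{lem:swap}.

For the second assertion, we may assume that $T(\xi)$ is defined. By the first
part of Lemma~\ref{lem:limit} and Fubini's theorem, we may also assume that $t$ is
balanced on almost every progression
\[
 (u,\xi,g),\qquad\Bigl(\frac{u+u'}2,\xi,\frac{g+g'}2\Bigr),\qquad(u',\xi,g').
\]
By the maximality of $u_0$, the points $(u',\xi,g')\in\Omega$ with $t\neq T(\xi)$
have positive measure over every interval $(u_0,u_0+\varepsilon)$. Fix a typical
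such point. For almost every $(u,g)$ with $(u+u')/2<u_0$, the first two terms cannot
both lie in $\Omega$, since $t$ would equal $T(\xi)$ at both. Integrate over $g$, and
let $u'$ decrease to $u_0$. By continuity of translation in $L^1$,
\[
 \delta(u,\xi)+\delta\Bigl(\frac{u+u_0}2,\xi\Bigr)\leq1
 \qquad\text{for almost every }u<u_0.
\]
Integrate this over $(0,u_1)$, integrate \eqref{eq:doubling} over $(0,u_0)$, and add.
The result is $4\int_0^{u_0}\delta(u,\xi)\,du\leq u_0+u_1$.
\end{proof}

\begin{lemma}\label{lem:later}
For almost every $\xi$ with $u_0<1/2$ and every $\varepsilon>0$, there is a chain
$K_0,\ldots,K_n$ in $(0,1/2]$ with $n\geq1$ and
$\mu_0\geq(u_0+u_1)/2-\varepsilon$ such that
\[
 \int_J\delta(u,\xi)\,du\leq|J\cap(K_1\cup\cdots\cup K_n)|+3\varepsilon
\]
for every interval $J\subseteq[u_0,1/2]$.
\end{lemma}

\begin{proof}
Choose an injective homomorphism $\Gamma'\to\R$, and let $\gamma:\R\to G'$ be its
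dual. For $\Phi\in L^2((0,1)\times G')$,
\begin{equation}\label{eq:equidistribution}
 \int_0^1\Phi(u,g+\gamma(Mu))\,du\longrightarrow\iint\Phi\qquad(M\to\infty)
\end{equation}
in $L^2(G')$. Indeed, the Riemann--Lebesgue lemma proves this when $\Phi$ is a
function of $u$ times a character of $G'$. These products span a dense subspace,
and the averaging operators have norm at most one.

For $M\in\N$ and $g\in G'$, consider the line $\ell(u)=(u,\xi,g+\gamma(Mu))$,
$0<u<1$. Apply Lemma~\ref{lem:limit} with $h=(s,0,\gamma(Ms))$ for each real $s$, and
use Fubini's theorem. For almost every $\xi$, every $M$, and almost every $g$, the
function $t\circ\ell$ is balanced almost everywhere. After removal of a null set,
its domain $\Omega_\ell$ lies in $(0,1/2]$, and it is constant on
$\Omega_\ell\cap(0,u_0)$.

Fix such a $\xi$. Applying \eqref{eq:equidistribution} to finitely many indicator
functions, we find such a line with three more properties.
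\begin{enumerate}
\item For every interval $J$, we have
$|\Omega_\ell\cap J|\geq\int_J\delta(u,\xi)\,du-\varepsilon$. Here we use
$F\leq1_\Omega$ and a fine finite grid of endpoints.
\item The function $t\circ\ell$ is not almost everywhere constant on
$\Omega_\ell\cap(0,u_0+\varepsilon)$. Here we use the maximality of $u_0$ and the
sets $\{t<\tau\}$ and $\{t>\tau\}$ for a suitable $\tau$.
\item If $u_1>0$, then $\Omega_\ell\cap(u_1-\varepsilon,u_1)$ has positive measure.
\end{enumerate}
Apply Lemma~\ref{lem:line} to $t\circ\ell$ with a sufficiently small tolerance. The
resulting chain has $n\geq1$, $u_0\leq p_1<u_0+\varepsilon$, and
$q_0>u_1-\varepsilon$. In particular, $|K_0\cap[u_0,1/2]|<\varepsilon$, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $\xi$ satisfying Lemmas~\ref{lem:initial} and \ref{lem:later}, and write
$\delta(u)=\delta(u,\xi)$. Let $0<\theta<1/2$, and put $v=\max\{\theta,u_0\}$. By
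\eqref{eq:doubling},
\[
 2\int_\theta^v\delta(u)\frac{du}u
 \leq\int_\theta^v\bigl(\delta(u)+\delta(u/2)\bigr)\frac{du}u+\log2
 \leq\log\frac{2v}\theta.
\]
We claim that $2\int_v^{1/2}\delta(u)\,du/u\leq\log(3/v)$. This is trivial if
$u_0=1/2$. Otherwise take a chain from Lemma~\ref{lem:later}. If some $K_j$ with
$j\geq1$ meets $[v,1/2]$, take the first one, and apply Lemma~\ref{lem:chain-log} to
\[
 K_{j-1},\quad K_j\cap[v,1/2],\quad K_{j+1},\quad\ldots,\quad K_n.
\]
Thus the integral of $1/u$ over $[v,1/2]\cap(K_1\cup\cdots\cup K_n)$ is at most
$\frac12\log(3/v)$. On $[v,1/2]$, the function $1/u$ is a positive mixture of
indicators of intervals, with total weight $1/v$. The claim follows on letting
$\varepsilon\to0$.

Adding the two bounds gives
$\int_\theta^{1/2}\delta(u)\,du/u\leq\frac12\log(6/\theta)$. The sequence $n_i$ was
arbitrary, so \eqref{eq:transfer} with $\theta=1/(2R)$ shows that, for every $R>1$,
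\[
 \limsup_{n\to\infty}\sum_{x\in S,\ n/R<x\leq n}\frac1x\leq\frac12\log(12R).
\]
Cover $[1,n]$ by intervals of ratio $R$, and let $n\to\infty$ and then $R\to\infty$.
This proves \eqref{eq:main-log}.

For \eqref{eq:main-two}, put $C(x)=\int_0^x\delta(u)\,du$ and $b=1/2$. By
\eqref{eq:transfer}, it suffices to show that $2C(b)+C(b/2)\leq3b/2$. If $u_0=b$,
then \eqref{eq:doubling} gives $C(b)+2C(b/2)\leq b$, and we add
$C(b)-C(b/2)\leq b/2$.

Otherwise take a chain from Lemma~\ref{lem:later}, and put $c=q_{n-1}$ and $p=p_n$.
Lemma~\ref{lem:initial} gives $C(u_0)\leq\mu_0/2+\varepsilon$. So, by
\eqref{eq:chain-half},
\[
 C(u_0)+\sum_{0<j<n}|K_j|\leq\frac{c+p}4+\varepsilon.
\]
Let $A$ and $B$ be the measures of the parts of $K_n$ below and above $(c+b)/2$. Then
$B\leq(b-c)/2$. The map $z\mapsto2z-c$ sends the lower part into
$[p,b]\setminus K_n$, so $3A+B\leq b-p$. Since $b/2\leq(c+b)/2$,
\[
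 2C(b)+C(b/2)\leq\frac{3(c+p)}4+3A+2B+O(\varepsilon)
 \leq\frac{3b}2-\frac{p-c}4+O(\varepsilon).
\]
As $p>c$, letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
Let $S\subseteq X$ be three-permutable, and put
$d(n)=|S\cap[-n,n]|/|X\cap[-n,n]|$. Each of $S\cap\N$ and $(-S)\cap\N$ is finite or
three-permutable. Applying \eqref{eq:main-log} to them and summing by parts gives
$\underline d_X(S)\leq1/2$. Applying \eqref{eq:main-two} gives
\[
 4d(n)+d(n/2)\leq3+o(1),
\]
and hence $4\overline d_X(S)+\underline d_X(S)\leq3$. Since
$d(n/2)\geq2d(n)-1-o(1)$, it also gives $\overline d_X(S)\leq2/3$.
Theorem~\ref{thm:construction} supplies the matching examples.
\end{proof}

\section{Four-term progressions}

We follow Geneson \cite[Section~5]{Geneson26} in alternating between the two signs
and giving them opposite binary orders. The new feature is that the modulus doubles
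at each stage.

Stage $r\geq1$ will contain only integers of sign $(-1)^r$. Put $m_r=2^r$. For even
$r$, let $\prec_r$ be $\prec$, and put $k_r=\rho_{m_r}$. For odd $r$, let $\prec_r$ be
the reverse of $\prec$, and put $k_r=m_r-1-\rho_{m_r}$. Define
\[
 M_r(x)=3^{\,2m_r-k_r(x)}.
\]
Obtain $T$ from $\Z\setminus\{0\}$ by deleting, for each $r$, the integers $x$ of sign
$(-1)^r$ with $M_r(x)\leq|x|<3M_r(x)$. The stage of $x\in T$ is the least $r$ with
$\sgn x=(-1)^r$ and $|x|<M_r(x)$. List these finite stages in increasing order, using
$\prec_r$ within stage $r$.

\begin{lemma}\label{lem:four-pair}
Let $y,z\in T$ have the same sign, let $y$ be listed before $z$, and let $r$ be the
stage of $y$. If $|z|<|y|$, or if $x=2y-z$ is listed before $y$, then $y\prec_rz$.
\end{lemma}

\begin{proof}
We have $|z|<3M_r(y)$. This is clear if $|z|<|y|$, or if $x$ has the sign of $y$. In the
remaining case $x$ belongs to an earlier stage, so $|x|<3^{m_r}<M_r(y)$, and
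$|z|=2|y|+|x|$.

Suppose that $z\prec_ry$. Then $|z|<3M_r(z)$ by \eqref{eq:rank}, and so $|z|<M_r(z)$
because $z\in T$. The stage of $z$ is therefore at most $r$. Thus $z$ is listed before
$y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Suppose that a progression $x_0,x_1,x_2,x_3$ is listed in this order, and let $r$ be the
stage of $x_1$. If the last three terms have one sign, Lemma~\ref{lem:four-pair} gives
$x_1\prec_rx_2\prec_rx_3$, contrary to \eqref{eq:zigzag}. Otherwise the sign changes
after $x_1$. Then $x_0$ and $x_1$ have the same sign and $|x_1|<|x_0|$, so
$x_0\prec_rx_1$. If $x_2$ also has this sign, the lemma gives $x_1\prec_rx_2$. If not,
then $x_2$ and $x_3$ both have the opposite sign, and it gives $x_3\prec_rx_2$. Each
conclusion contradicts \eqref{eq:zigzag}. Hence $T$ is four-permutable.

Every integer $j\geq3$ satisfies $m_r<j\leq2m_r$ for exactly one $r$. The deleted
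integers with magnitude in $[3^j,3^{j+1})$ have one sign and lie in one residue class
modulo $m_r$. Their number is at most $4\cdot3^j/j+1$. Summing over $j\leq\log_3n$ gives
$O(n/\log n)$.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Adenwalla}
S. Adenwalla,
Avoiding monotone arithmetic progressions in permutations of integers,
\emph{Discrete Math.} \textbf{347} (2024), 114183.

\bibitem{ArdalBrownJungic}
H. Ardal, T. Brown, and V. Jungi\'c,
Chaotic orderings of the rationals and reals,
\emph{Amer. Math. Monthly} \textbf{118} (2011), 921--925.

\bibitem{DavisEtAl}
J. A. Davis, R. C. Entringer, R. L. Graham, and G. J. Simmons,
On permutations containing no long arithmetic progressions,
\emph{Acta Arith.} \textbf{34} (1977), 81--90.

\bibitem{Geneson19}
J. Geneson,
Forbidden arithmetic progressions in permutations of subsets of the integers,
\emph{Discrete Math.} \textbf{342} (2019), 1489--1491.

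\bibitem{Geneson26}
J. Geneson,
Density bounds for permutations avoiding monotone arithmetic progressions,
arXiv:2608.12604 (2026).

\bibitem{HiroseSaito}
M. Hirose and S. Saito,
Characterization of order structures avoiding three-term arithmetic progressions,
\emph{Order} \textbf{42} (2025), 231--239.

\bibitem{Ho}
B. S. Ho,
A 4AP-free permutation of the positive integers,
arXiv:2609.12780 (2026).

\bibitem{Kasel}
W. Kasel,
Structural rigidity in the Erd\H{o}s--Graham two-set permutation problem,
arXiv:2609.02939 (2026).

\bibitem{LeSaulnierVijay}
T. D. LeSaulnier and S. Vijay,
On permutations avoiding arithmetic progressions,
\emph{Discrete Math.} \textbf{311} (2011), 205--207.

\bibitem{Sharma}
A. Sharma,
Enumerating permutations that avoid three term arithmetic progressions,
\emph{Electron. J. Combin.} \textbf{16} (2009), R63.

\bibitem{Szegedy}
B. Szegedy,
Limits of functions on groups,
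\emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 8135--8153.

\bibitem{Thompson}
W. Thompson,
Avoiding four-term progressions from finitely many starts,
arXiv:2609.13350 (2026).

\end{thebibliography}
\end{document}
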